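\documentclass[prb,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sM}{\sigma_{\rm M}}
\newcommand{\sA}{\sigma_{\rm As}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact constraints on the static atomic displacements in
In$_x$Ga$_{1-x}$As and other tetrahedral semiconductor alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Supercell calculations for In$_x$Ga$_{1-x}$As give a static disorder $\sM$ on
the (In,Ga) sublattice that is about 60\% of the disorder $\sA$ on the As
sublattice. We determine exactly which pairs $(\sM,\sA)$ are compatible with a
given splitting $\Delta$ and width of the bond lengths, measured along the
ideal bond directions. The condition is necessary and sufficient, involves no
interatomic potential, and allows chemical short-range order. For a random
alloy with two sharp bond lengths it gives $\sA^2-\sM^2=x(1-x)\Delta^2$ and the
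optimal bound $\sM/\sA\ge\sqrt p=0.665$, where $p$ is the return probability of
a random walk on the diamond lattice. With the measured $\Delta$ as its only
input, the extremal displacement field reproduces eight published supercell
values to 0.004~\AA. For the harmonic Kirkwood model we derive a sum rule that
holds with force-constant disorder, and a closed-form bound on $\sM/\sA$ at any
bond-bending stiffness. For uniform force constants, longitudinal displacement
correlations decay as $1/R$ in every direction except $\av{100}$ and
$\av{110}$, where they decay at least as fast as $1/R^3$.
\end{abstract}

\maketitle

\section{Introduction}

Ternary semiconductors such as In$_x$Ga$_{1-x}$As are widely used in
optoelectronics because their band gaps can be tuned with composition. Their
atoms do not sit on the sites of the average zinc-blende lattice. Extended x-ray
absorption fine structure (XAFS) shows that the Ga-As and In-As bonds keep most
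of their natural length difference \cite{mikkelsen}. The resulting static
displacements affect the mixing enthalpy \cite{martins} and the contrast in
electron microscopy \cite{glas,grillo}.

An early cluster model accommodated the two bond lengths by moving only the
unalloyed sublattice \cite{balzarotti}. Later calculations relaxed both
sublattices and described the directions and correlations of the displacements
\cite{schabel,silverman,glas}. Cai and Thorpe \cite{cai} treated the bond
lengths analytically for the Kirkwood potential \cite{kirkwood}, and Chung and
Thorpe \cite{chung} used this potential to calculate the atomic pair
distribution function (PDF). For uniform force constants the mean-square
displacements are known to scale as $x(1-x)$ times the squared mismatch, with
coefficients found numerically \cite{petkov99}.

The closest work to ours is that of Jeong {\it et al.}~\cite{jeong}, who
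combined high-resolution PDFs with large Kirkwood supercells. They reached three
conclusions. The standard deviation $\sM$ on the mixed sublattice is about 60\%
of the value $\sA$ on the As sublattice. The As atoms move mainly along
$\av{100}$ and $\av{111}$. The displacements are correlated over the longest
range along $\av{110}$. Peterson {\it et al.}~\cite{peterson} found very similar
strains in ZnSe$_{1-x}$Te$_x$ and suggested that they are nearly universal.
These results rest on particular potentials and materials. They do not tell us
how much of the disorder is forced by the bond lengths themselves, and we know of
no earlier answer to that question.

In this paper we answer it completely. We find the set of all $(\sM,\sA)$ that
can accompany a given splitting and width of the first PDF peak
(Sec.~\ref{sec:results}). The result constrains every structural model,
including first-principles and reverse Monte Carlo configurations. We then apply
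it to the cluster model and the Pauling limit, and add the conditions imposed by
equilibrium in the Kirkwood model (Sec.~\ref{sec:disp}). Finally, we show that
the statement about $\av{110}$ correlations does not hold at large distance
(Sec.~\ref{sec:corr}).

Our method borrows the reduction of a tetrahedral network to its connectivity
matrix, which Weaire, Thorpe and Alben introduced for electronic and vibrational
spectra \cite{weaire}. All numbers below are either published values or
evaluations of the formulas derived here.

\section{Theoretical details}

\subsection{Bond variables}

Let $d$ be the bond length of the average lattice and
$\bm e_1,\dots,\bm e_4$ the unit vectors from a cation to its As neighbors.
They satisfy $\bm e_i\cdot\bm e_j=-1/3$ for $i\ne j$, and
\begin{equation}
\sum_i\bm e_i=0,\qquad \sum_i\bm e_i\bm e_i^{T}=\tfrac43 I .
\label{eq:tet}
\end{equation}
We consider any translation-invariant ensemble of occupations, cation
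displacements $\bm U$ and As displacements $\bm V$, with $0<x<1$ and finite
mean-square displacements. A single periodic supercell, together with its
translates, is one such ensemble. As in Ref.~\cite{jeong}, $\sM^2$ and $\sA^2$
are the means of $|\bm U|^2/3$ and $|\bm V|^2/3$.

To each bond, with direction $\bm e$, we attach the numbers
\begin{equation}
u=\bm e\cdot\bm U,\quad v=\bm e\cdot\bm V,\quad s=v-u ,
\end{equation}
and the occupation variable $\chi=(n-x)/\sqrt{x(1-x)}$, where $n=1$ for an In-As
bond and $n=0$ for a Ga-As bond. Angle brackets denote the average over bonds and
over the ensemble, and $\|u\|^2=\av{u^2}$. Thus $\|\chi\|=1$, and
Eq.~(\ref{eq:tet}) gives $\|u\|=\sM$ and $\|v\|=\sA$.

Let $P$ replace a bond variable by its mean over the four bonds of the same
cation. Let $P'$ do the same at each As atom. Both are orthogonal projections,
and
\begin{equation}
Pu=0,\qquad P'v=0,\qquad P\chi=\chi .
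\label{eq:proj}
\end{equation}
Conversely, any $u$ with $Pu=0$ comes from the displacements
$\bm U=\frac34\sum_iu_i\bm e_i$, and likewise for $v$. Equation~(\ref{eq:proj})
therefore expresses every geometric restriction on $u$ and $v$.

The length of a bond along its ideal direction is $d+s$. Let $\Delta$ be the mean
In-As length minus the mean Ga-As length. Let $\epsilon^2$ be the variance within
the two subpeaks, averaged with weights $x$ and $1-x$. Put
$m=\sqrt{x(1-x)}\,\Delta$. Since $\av{s}=0$ and $\av{\chi u}=0$,
\begin{equation}
\av{\chi v}=\av{\chi s}=m,\qquad \|s\|^2=m^2+\epsilon^2 .
\end{equation}
The covariance of the two ends of a bond is then
\begin{equation}
Z\equiv\av{uv}=\tfrac12\left(\sM^2+\sA^2-m^2-\epsilon^2\right).
\label{eq:Z}
\end{equation}

Our results are exact for these projected lengths. The true length is $d+s+\eta$,
where $\eta\simeq|(\bm V-\bm U)_\perp|^2/2d$ is of second order and amounts to
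about 0.005~\AA\ or less in In$_x$Ga$_{1-x}$As. Resolving $\eta-\av{\eta}$ along
$\chi$ and orthogonal to it shows that the use of true lengths moves the point
$(m,\epsilon)$ by at most the standard deviation of $\eta$.

\subsection{Chemical correlations}

The operator $T=PP'P$ acts on functions of the cation site. It describes two steps
of a random walk on the diamond lattice. Its eigenvalue at wave vector $\bm k$ is
\begin{equation}
\lambda=|f|^2,\qquad f=\tfrac14\sum_jz_j,\qquad z_j=e^{id\,\bm k\cdot\bm e_j}.
\end{equation}
Write $\int_k$ for the Brillouin-zone average. Let $S(\bm k)$ be the chemical
structure factor, normalized by $\int_kS=1$, which may contain superlattice
peaks. Chemical order will enter only through
\begin{equation}
\Phi(t)=\int_kS\,\frac{1-\lambda}{1-t\lambda},\qquad
W=\int_k\frac{S}{1-\lambda},
\end{equation}
where $0\le t\le1$. We assume $W<\infty$. This holds whenever $S$ is bounded near
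the zone center, where $1-\lambda$ vanishes as $k^2$. We have $\Phi(1)=1$ and
$\Phi(0)=\frac34(1-\gamma_1)$, where $\gamma_1$ is the Warren-Cowley parameter of
neighboring cations.

In a random alloy $S=1$, and
\begin{equation}
\Phi(t)=\sum_{n\ge0}(p_n-p_{n+1})t^n,\qquad W=\sum_{n\ge0}p_n .
\label{eq:series}
\end{equation}
Here $p_n=1,\frac14,\frac7{64},\frac1{16},\dots$ is the probability that the walk
is at its origin after $2n$ steps. The generating function of the $p_n$ is known
in terms of elliptic integrals, and $W$ is $4/3$ times Watson's integral for the
fcc lattice \cite{watson,guttmann}:
\begin{equation}
W=\frac{3\,\Gamma(1/3)^6}{2^{8/3}\pi^4}=1.79288\ldots
\label{eq:W}
\end{equation}
The probability that the walk ever returns is $p=1-1/W=0.4422\ldots$.

\section{Results}\label{sec:results}

Our main result is the following. {\it For a given chemical ensemble, the numbers
$\sM,\sA,\epsilon\ge0$ and $m$ are realized by some displacement field if and only
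if the matrix
\begin{equation}
\begin{pmatrix}\sM^2&\sqrt t\,Z\\[2pt]\sqrt t\,Z&\sA^2-m^2/\Phi(t)\end{pmatrix}
\label{eq:main}
\end{equation}
is positive semidefinite for every $0\le t\le1$, with $Z$ given by
Eq.~(\ref{eq:Z}).}

The proof uses the nonnegative bilinear form
\begin{equation}
[v,v']_t=(1-t)\av{vv'}+t\av{(Pv)\,v'}
\end{equation}
and the fields
\begin{equation}
q_t=(1-P')\psi_t,\qquad \psi_t=(1-tT)^{-1}\chi .
\end{equation}
For any bounded function $g$ we have
$\|(1-P')g(T)\chi\|^2=\int_kS\,(1-\lambda)\,g(\lambda)^2$. Because $W<\infty$,
dominated convergence shows that $q_t$ extends continuously to $t=1$. Since
$Pq_t=(1-T)\psi_t$, the limit satisfies
\begin{equation}
Pq_1=\chi,\qquad \|q_1\|^2=W .
\label{eq:q1}
\end{equation}
For any $v$ with $P'v=0$,
\begin{equation}
[q_t,v]_t=(1-t)\av{\psi_tv}+t\av{v\,(1-T)\psi_t}=\av{\chi v},
\label{eq:repr}
\end{equation}
and by continuity the outer equality also holds at $t=1$. In particular,
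$[q_t,q_t]_t=\av{\chi q_t}=\Phi(t)$.

We first show that the condition is necessary. The Cauchy-Schwarz inequality
applied to Eq.~(\ref{eq:repr}) gives $m^2\le\Phi(t)[v,v]_t$. Since
$[v,v]_t=\sA^2-t\|(1-P)v\|^2$, this reads
\begin{equation}
t\,\|(1-P)v\|^2\le\sA^2-m^2/\Phi(t).
\end{equation}
Also, $Pu=0$ implies $Z=\av{u\,(1-P)v}$, so that $Z^2\le\sM^2\|(1-P)v\|^2$. The
diagonal entries and the determinant of the matrix (\ref{eq:main}) are therefore
nonnegative.

To show that the condition is sufficient we construct the displacements. Assign
$+1$ and $-1$ alternately to the bonds of a six-membered ring. This pattern is
annihilated by both $P$ and $P'$. Superposing such patterns with independent random
amplitudes of zero mean gives two orthonormal fields $\phi$ and $\phi'$. They are
orthogonal to the ranges of $P$ and $P'$, and hence to $\chi$, $q_t$ and $Pq_t$.

Now put $v_t=mq_t/\Phi(t)$ and $\zeta_t=\|(1-P)v_t\|^2$. Then
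\begin{equation}
\av{\chi v_t}=m,\qquad \|v_t\|^2=m^2/\Phi(t)+t\zeta_t .
\label{eq:vt}
\end{equation}
Let $\rho=Z/\sM$. If $\sM=0$ the condition forces $Z=0$, and we set $\rho=0$. The
condition states that $\sA^2\ge m^2/\Phi(t)+t\rho^2$ for all $t$.

Choose $t=0$ if $\rho^2\le\zeta_0$. Otherwise choose $t=1$ if $\rho^2\ge\zeta_1$.
In the remaining case, continuity provides a $t$ with $\zeta_t=\rho^2$. In all
three cases
\begin{equation}
F\equiv\sA^2-\|v_t\|^2\ge t(\rho^2-\zeta_t)\ge0,\qquad \zeta_t+F\ge\rho^2 .
\end{equation}
Take
\begin{equation}
v=v_t+\sqrt F\,\phi,\qquad u=\frac{Z\,(1-P)v}{\zeta_t+F}+c\,\phi' .
\end{equation}
If $\zeta_t+F=0$ then $Z=0$, and the first term of $u$ is omitted. Because
$\|(1-P)v\|^2=\zeta_t+F$, this term has squared norm $Z^2/(\zeta_t+F)\le\sM^2$. We
can therefore choose $c$ so that $\|u\|=\sM$. These fields obey
Eq.~(\ref{eq:proj}) and have $\|v\|=\sA$, $\av{\chi v}=m$ and $\av{uv}=Z$. By
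Eq.~(\ref{eq:Z}) they also have the required $\epsilon$. This completes the proof.

The member $t=1$ of the family does not depend on chemical order at all. It implies
$\sA^2\ge m^2$ and
\begin{equation}
\left|\,\sM-\sqrt{\sA^2-x(1-x)\Delta^2}\,\right|\le\epsilon .
\end{equation}

The argument applies equally to alloys mixed on the anion sublattice. It also
applies to ideal wurtzite and the other polytypes, with
$\Phi(t)=\av{\chi\,(1-T)(1-tT)^{-1}\chi}$, since Eq.~(\ref{eq:tet}) holds at each
of their atoms. For random alloys even the constants are unchanged. After a Fourier
transform within the layers, the walk becomes a chain whose hopping amplitudes have
alternating moduli $\frac14$ and $\frac14|1+e^{ik_1}+e^{ik_2}|$. The stacking
affects only their phases, which can be removed, so the $p_n$ do not depend on it
\cite{thorpe}.

\section{Atomic displacements in the alloys}\label{sec:disp}

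\subsection{Modeling}

\subsubsection{Cluster model}

We first ask how still the mixed sublattice can be. {\it For given $m$ and
$\epsilon$, the smallest possible value of $\sM^2$ is}
\begin{equation}
\sigma_{\rm M,min}^2=\sup_{0\le t<1}\frac{t}{1-t}
\left[\frac{m^2}{\Phi(t)}-m^2-\epsilon^2\right].
\label{eq:floor}
\end{equation}
{\it It vanishes if and only if}
\begin{equation}
\epsilon^2\ge\epsilon_0^2\equiv\frac{1+3\gamma_1}{3(1-\gamma_1)}\,x(1-x)\Delta^2 .
\label{eq:rigid}
\end{equation}

The lower bound follows by evaluating the matrix (\ref{eq:main}) on the vector
$(t^{-1/2},-1)$. By Eq.~(\ref{eq:vt}) it becomes an equality for $v=v_t$,
$u=t(1-P)v_t$. The width of this field varies continuously with $t$. At $t=0$ its
square is $m^2/\Phi(0)-m^2=\epsilon_0^2$, and at $t=1$ it vanishes by
Eq.~(\ref{eq:q1}). The bound is thus attained for $0<\epsilon<\epsilon_0$, where it
is positive because the bracket is positive at small $t$. For $\epsilon=0$ the
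expression in Eq.~(\ref{eq:floor}) tends to $(W-1)m^2$ as $t\to1$, which is the
value for the field with $t=1$. For $\epsilon\ge\epsilon_0$ we take $u=0$ and add a
multiple of $\phi$ to $v_0$.

Jeong {\it et al.} observed that the cluster model of Ref.~\cite{balzarotti} gives
too broad a first peak. Equation~(\ref{eq:rigid}) shows that no choice of forces can
repair it. The measured splitting in In$_{0.5}$Ga$_{0.5}$As is $\Delta=0.140$~\AA\
\cite{petkov00}, so any random-alloy model with undisplaced cations has
$\epsilon\ge0.040$~\AA. The measured widths are described by $\epsilon=0.023$~\AA\
\cite{petkov99}, a variance three times smaller. Equation~(\ref{eq:series}) gives
$\Phi(\frac12)\le215/256$, so these values of $\Delta$ and $\epsilon$ require
$\sM\ge0.020$~\AA\ for any forces.

The threshold $\epsilon_0$ vanishes only for $\gamma_1=-1/3$. This is the value in
the ordered phases that are known to accommodate both bond lengths by anion
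displacements alone \cite{srivastava}.

\subsubsection{Pauling limit}

Next let the two bond lengths be sharp, so that $\epsilon=0$ and $s=m\chi$. We do not
require $\Delta$ to equal the difference of the natural lengths. By
Eq.~(\ref{eq:q1}), one such field is $v=mq_1$, $u=m(q_1-\chi)$. Any other differs from
it by adding the same field to $u$ and to $v$. The added field is annihilated by $P$
and $P'$, so it is orthogonal to $q_1$ and $\chi$. If its squared norm is $F$, then
\begin{equation}
\sA^2=Wm^2+F,\qquad \sM^2=(W-1)m^2+F ,
\label{eq:pauling}
\end{equation}
and every $F\ge0$ occurs. Hence {\it $\sA^2-\sM^2=x(1-x)\Delta^2$, and in a random
alloy of any composition with $\Delta\ne0$,}
\begin{equation}
0.665\ldots=\sqrt p\ \le\ \sM/\sA\ <\ 1 .
\label{eq:polya}
\end{equation}
Both limits are optimal. The lower one is reached by the unique field of least
displacement, $F=0$. In an infinite random alloy, a ratio below 0.665 is possible only
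if the subpeaks have a nonzero static width.

\subsubsection{Kirkwood model}

Mechanical equilibrium restricts the displacements further. The Kirkwood energy is
\begin{equation}
\sum_{\rm bonds}\frac\alpha2(L-L^0)^2+
\sum_{\rm angles}\frac{\beta d^2}8\left(\cos\theta+\tfrac13\right)^2 .
\end{equation}
We use its harmonic form and take $d$ from Vegard's law. Then $L^0-d=m_0\chi$, where
$m_0=\sqrt{x(1-x)}\,\Delta_0$ and $\Delta_0$ is the difference of the natural bond
lengths. The energy per bond is
\begin{equation}
\tfrac12\av{\alpha(s-m_0\chi)^2}+\tfrac12{\cal Q}(\bm U,\bm V).
\end{equation}
Here $\cal Q$ is the mean of $\frac1{16}\sum\beta\,\delta_{ij}^2$, where the sum runs
over the twelve angles of a formula unit and
\begin{equation}
\delta_{ij}=\bm\tau_{ij}\cdot\bm w_i+\bm\tau_{ji}\cdot\bm w_j,\qquad
\bm\tau_{ij}=\bm e_j+\tfrac13\bm e_i .
\label{eq:angle}
\end{equation}
The vector $\bm w_i$ is $\bm V-\bm U$ across bond $i$.

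We first allow different stretching constants $\alpha_{\rm In}$ and $\alpha_{\rm Ga}$,
and arbitrary disorder in $\beta\ge0$. {\it Every equilibrium configuration obeys the
sum rule
\begin{equation}
K_{\rm As}\sA^2-K_{\rm M}\sM^2=\bar\alpha\,x(1-x)\Delta_0\Delta ,
\label{eq:virial}
\end{equation}
where $\bar\alpha=(1-x)\alpha_{\rm In}+x\alpha_{\rm Ga}$ and both coefficients satisfy}
\begin{equation}
\alpha_{\min}+\tfrac89\beta_{\min}\le K\le\alpha_{\max}+\tfrac{20}9\beta_{\max}.
\label{eq:K}
\end{equation}

To derive it, scale $\bm V$ by $1+\mu$ and $\bm U$ by $1-\mu$. The energy is stationary
at $\mu=0$, and the terms coupling the two sublattices drop out of its derivative. This
leaves
\begin{equation}
\av{\alpha v^2}+{\cal Q}(0,\bm V)-\av{\alpha u^2}-{\cal Q}(\bm U,0)
=m_0\av{\alpha\chi(u+v)} .
\end{equation}
Since $\alpha\chi=\bar\alpha\chi+{\rm const}$, the right side equals $\bar\alpha m_0m$.
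We define $K_{\rm As}\sA^2=\av{\alpha v^2}+{\cal Q}(0,\bm V)$, and $K_{\rm M}$ likewise.

It remains to bound ${\cal Q}(0,\bm V)$. The six angles at an As atom have
$\delta_{ij}=\frac43(\bm e_i+\bm e_j)\cdot\bm V$, so on average they contribute exactly
$\frac{128}9\sA^2$ to $\sum\delta_{ij}^2$. For the angles at a cation we use
$\sum_{j\ne i}\bm\tau_{ij}\bm\tau_{ij}^T=\frac43(I-\bm e_i\bm e_i^T)$. This gives
$0\le\sum\delta_{ij}^2\le\frac83\sum_i|\bm w_{i\perp}|^2$, and the last quantity has
mean $\frac{64}3\sA^2$. Adding the two contributions and dividing by 16 gives
Eq.~(\ref{eq:K}). The same argument applies to $K_{\rm M}$.

For uniform force constants we can also bound the ratio with no structural input.
{\it In a random alloy with $b=\beta/\alpha>0$,}
\begin{equation}
\frac{\sM^2}{\sA^2}\ge\frac{1+\frac89b-\left(1+\frac{16}3b\right)/W}{1+\frac{20}9b}.
\label{eq:finiteb}
\end{equation}
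This reduces to the lower limit of Eq.~(\ref{eq:polya}) as $b\to0$.

Consider the response to a mismatch wave of unit amplitude, with displacements
$\bm Ue^{i\bm k\cdot\bm r}$ and $\bm Ve^{i\bm k\cdot\bm r}$. Put $u_i=\bm e_i\cdot\bm U$
and $v_i=\bm e_i\cdot\bm V$, so that $s_i=z_iv_i-u_i$. At the cation and at the As atom,
Eq.~(\ref{eq:angle}) becomes
\begin{align}
\delta_{ij}&=\tfrac43(s_i+s_j)-(z_i-z_j)(v_i-v_j),\nonumber\\
\delta'_{ij}&=\tfrac43(z_i^*s_i+z_j^*s_j)+(z_i^*-z_j^*)(u_i-u_j).
\end{align}
The response minimizes
\begin{equation}
E=\tfrac14\sum_i|s_i-1|^2+\tfrac b{16}\sum_{i<j}
\left(|\delta_{ij}|^2+|\delta'_{ij}|^2\right).
\end{equation}
Stationarity under a complex rescaling of the field shows that, at the minimum,
$a(\bm k)=\frac14\sum_is_i$ is real and $E=1-a$.

We use the field of least displacement as a trial state. Let $y_i=z_i-f$ and
$h=1-\lambda$, so that $\sum_iy_i=0$ and $\sum_i|y_i|^2=4h$. The field $v_i=y_i^*/h$,
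$u_i=-f^*y_i/h$ has $s_i=1$ and
\begin{equation}
\delta_{ij}=\tfrac83-\frac{|y_i-y_j|^2}h,\qquad
\delta'_{ij}=f^*\delta_{ij}+\tfrac43(y_i^*+y_j^*).
\end{equation}
Put $\omega_i=|y_i|^2/h-1$. Then $\sum_{j\ne i}\delta_{ij}=-4\omega_i$, and $|z_i|=1$
gives $2\,{\rm Re}(fy_i^*)=-h\omega_i$. Expanding the squares,
\begin{align}
\sum_{i<j}\delta_{ij}^2&=\tfrac{16}3+4\sum_i\omega_i^2+
\frac1{h^2}\Big|\sum_iy_i^2\Big|^2,\nonumber\\
\sum_{i<j}|\delta'_{ij}|^2&=(1-h)\sum_{i<j}\delta_{ij}^2+
h\Big(\tfrac{128}9+\tfrac{16}3\sum_i\omega_i^2\Big).
\label{eq:sums}
\end{align}
Write $y_i=\bm e_i\cdot\bm Y$ and $G={\rm Re}(\bm Y\bm Y^\dagger)$, which is positive
semidefinite. In cubic axes,
\begin{equation}
\sum_i\omega_i^2=16\,\frac{G_{xy}^2+G_{yz}^2+G_{zx}^2}{({\rm tr}\,G)^2}\le\frac{16}3 ,
\end{equation}
because $G_{xy}^2\le G_{xx}G_{yy}$ and similarly for the other two entries. Also
$|\sum_iy_i^2|\le4h$. Each sum in Eq.~(\ref{eq:sums}) is therefore at most $128/3$.
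Multiplying the trial field by $a_0=(1+16b/3)^{-1}$ gives $E\le1-a_0$. Hence
$a(\bm k)\ge a_0$ for all $\bm k\ne0$.

For the true response, $a=\frac14\sum_iy_iv_i$, so $\frac14\sum_i|v_i|^2\ge a^2/h$.
Furthermore $m=m_0\int_ka$. Using $a^2\ge a_0^2+2a_0(a-a_0)$, $h\le1$ and $W<2$, we
obtain
\begin{equation}
\sA^2\ge m_0^2\Big[a_0^2W+2a_0\!\int_k(a-a_0)\Big]\ge a_0Wm_0m .
\end{equation}
The right side of Eq.~(\ref{eq:virial}) is thus at most $\alpha\sA^2/(a_0W)$. Together
with Eq.~(\ref{eq:K}), this proves Eq.~(\ref{eq:finiteb}).

\subsection{3-D atomic probability distribution}

The splitting also fixes a minimum share of directional As displacement. Take a random
alloy with any forces, and assume only that the ensemble has the point symmetry of the
lattice. Consider As atoms with a specified set of $n$ In neighbors. By symmetry their
mean displacement is $D_n\sum_{\rm In}\bm e_i$ for some number $D_n$. It lies along
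$\av{111}$ for $n=1,3$ and along $\av{100}$ for $n=2$, as in the cluster picture of
Ref.~\cite{jeong}, and it vanishes for $n=0,4$.

Since $|\sum_{\rm In}\bm e_i|^2=n(4-n)/3$, the identity $\av{\chi v}=m$ becomes
\begin{equation}
(1-x)^2D_1+2x(1-x)D_2+x^2D_3=\Delta .
\end{equation}
The contribution of these discrete displacements to $\sA^2$ is
\begin{equation}
\tfrac43x(1-x)\left[(1-x)^2D_1^2+2x(1-x)D_2^2+x^2D_3^2\right],
\end{equation}
which by convexity is at least $\frac43m^2$. Their share of the As variance is therefore
at least $4m^2/3\sA^2$.

\begin{table}[tb]
\caption{Static disorder in In$_x$Ga$_{1-x}$As, with lengths in \AA. Supercell values
are from Ref.~\cite{jeong}. The other rows use $\Delta=0.140$~\AA\ at every $x$. The last
three rows also use the supercell value of $\sA$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$x$ & 0.17 & 0.33 & 0.50 & 0.83\\ \hline
$\sA$, supercell & 0.072 & 0.092 & 0.097 & 0.074\\
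$\sqrt W\,m$ & 0.070 & 0.088 & 0.094 & 0.070\\ \hline
$\sM$, supercell & 0.044 & 0.058 & 0.060 & 0.048\\
$\sqrt{W-1}\,m$ & 0.047 & 0.059 & 0.062 & 0.047\\ \hline
$\sM$, sum rule, lower & 0.040 & 0.053 & 0.055 & 0.043\\
$\sM$, sum rule, upper & 0.054 & 0.070 & 0.073 & 0.057\\
$4m^2/3\sA^2$ & 0.71 & 0.68 & 0.69 & 0.67\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares these results with the supercell calculation. We use the
splitting measured at $x=0.5$ throughout, since it varies little with composition
\cite{mikkelsen}. It stands in for the splitting of the supercell itself, which
Ref.~\cite{jeong} does not tabulate. The field of least displacement reproduces all
eight standard deviations to within 0.004~\AA, without any force constant. At least two
thirds of the As variance comes from the discrete $\av{100}$ and $\av{111}$ displacements.

For the sum rule we use $\Delta_0=0.173$~\AA\ \cite{petkov99} and the constants of
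Ref.~\cite{jeong}, $\alpha=96$--$97$~N/m and $\beta=6$--$10$~N/m. These put $K$ between
101.3 and 119.3~N/m. Every supercell value of $\sM$ lies in the resulting interval. With
the mean constants, $b=0.083$, Eq.~(\ref{eq:finiteb}) gives $\sM/\sA>0.47$ at all
compositions.

Two limitations should be noted. First, the agreement with the field of least
displacement is closer than geometry requires at the actual width, where
Eq.~(\ref{eq:floor}) permits a much smaller $\sM$. Second, we have bounded the Kirkwood
ratio at finite $b$, but we have not evaluated it in closed form.

\section{Correlated atomic displacements}\label{sec:corr}

We now turn to the range of the correlations. Consider a random alloy described by the
harmonic Kirkwood model with uniform force constants. Let $C(\bm R)$ be the symmetrized
covariance matrix of the displacements at two sites of the same sublattice, separated by
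$\bm R=R\hat{\bm R}$. The static width of the corresponding PDF peak depends on the
longitudinal part $C_L=\hat{\bm R}\cdot C\hat{\bm R}$.

{\it If the elastic anisotropy $H=C_{11}-C_{12}-2C_{44}$ is nonzero, as it is in GaAs and
InAs, then $C_L=O(R^{-3})$ along $\av{100}$ and $\av{110}$. Along every other direction
$RC_L$ tends to a positive constant.}

Let $\tilde{\bm U}(\bm k)$ be the response of the sublattice to a unit concentration
wave. Then
\begin{equation}
C(\bm R)=x(1-x)\int_k{\rm Re}(\tilde{\bm U}\tilde{\bm U}^\dagger)\cos\bm k\cdot\bm R .
\end{equation}
The response is smooth away from the zone center. Its leading term there is the standard
one from the theory of Huang scattering \cite{krivoglaz,barabash},
\begin{equation}
\tilde{\bm U}\simeq-\frac{i\bm g(\bm n)}k,\qquad
\bm g=(C_{11}+2C_{12})\frac{\Delta_0}d\,\Lambda^{-1}\bm n ,
\end{equation}
where $\bm n=\bm k/k$ and
$\Lambda={\rm diag}(C_{44}+Hn_a^2)+(C_{12}+C_{44})\bm n\bm n^T$.

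Eliminating the optical mode and expanding the inverse dynamical matrix gives higher terms
that are rational and homogeneous in $\bm k$. Because
${\rm Re}(\tilde{\bm U}\tilde{\bm U}^\dagger)$ is even in $\bm k$, its terms of odd degree
cancel. It therefore equals $\bm g\bm g^T/k^2$ plus a remainder whose $j$th derivatives are
$O(k^{-j})$ for all $j\ge0$. The Fourier transform of such a remainder is $O(R^{-3})$
\cite{stein}. In the leading term the radial integral gives $\pi\delta(\bm n\cdot\bm R)$,
so that
\begin{equation}
C(\bm R)=\frac{x(1-x)\Omega}{8\pi^2R}\oint_{\bm n\perp\bm R}\bm g\bm g^T\,d\varphi
+O(R^{-3}),
\label{eq:tail}
\end{equation}
where $\Omega$ is the volume of the primitive cell.

The $1/R$ term of $C_L$ is thus positive unless $\hat{\bm R}\cdot\bm g$ vanishes on the
whole circle $\bm n\perp\bm R$. The $x$ component of $(\det\Lambda)\Lambda^{-1}\bm n$ is
$n_x(C_{44}+Hn_y^2)(C_{44}+Hn_z^2)$, and the other components follow cyclically. On the
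circle, $\hat{\bm R}\cdot\bm g$ is therefore a nonzero multiple of
\begin{equation}
C_{44}\sum_aR_an_a^3-Hn_xn_yn_z\sum_{\rm cyc}R_xn_yn_z .
\label{eq:poly}
\end{equation}
This vanishes identically on the circle for $\bm R$ along $\av{100}$ or $\av{110}$.

Conversely, suppose that it vanishes on the circle. The choice
$\bm n\propto(R_y,-R_x,0)$ and its cyclic analogs give $R_aR_b(R_a^2-R_b^2)=0$ for every
pair of axes. This leaves only $\av{100}$, $\av{110}$ and $\av{111}$. For $\bm R$ along
$[111]$, expression (\ref{eq:poly}) is proportional to $(3C_{44}+H/2)\,n_xn_yn_z$. This is
not identically zero, because elastic stability requires $H>-2C_{44}$. The statement
follows.

The trace of Eq.~(\ref{eq:tail}) has a positive $1/R$ term in every direction, so
$\av{110}$ has no longer range by that measure either. Our result is asymptotic. It does
not conflict with the strong $\av{110}$ correlations found at short and intermediate
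distance \cite{glas,jeong}, but it shows that they are not the correlations of longest
range. At sufficiently large $R$, the longitudinal correlation along $\av{111}$ exceeds
that along $\av{110}$.

\section{Conclusions}

We have found the necessary and sufficient condition that links the static disorder on the
two sublattices of a tetrahedral alloy to the splitting and width of its bond lengths. It
holds for any forces, and no stronger relation among these four quantities follows from
geometry.

In a random alloy the mixed sublattice must move unless the subpeak width reaches
$\sqrt{x(1-x)/3}\,\Delta$. With sharp bond lengths its disorder is at least 66.5\% of that
on the unalloyed sublattice. This constant depends only on the connectivity of the
network, and it is the same for all compositions and polytypes. For the Kirkwood model, the
sum rule (\ref{eq:virial}) and the bound (\ref{eq:finiteb}) extend these relations to
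finite bond-bending stiffness. In the same model, with uniform force constants, $\av{100}$
and $\av{110}$ are the only directions in which the longitudinal correlation has no $1/R$
tail.

\end{document}
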